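\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\pvc}{\textsc{Max Partial VC Dimension}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\title{Approximating the shatter function in hypergraphs\\ and hereditary classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a hypergraph with $m$ hyperedges and an integer $k$, the problem \pvc\ asks for $k$ vertices on which the hyperedges have as many distinct traces as possible. Bazgan, Foucaud and Sikora asked how well it can be approximated, and in particular whether a constant factor is possible. We show that it is NP-hard to approximate within $m^c$ for some $c>0$. Under the Exponential Time Hypothesis (ETH), it has no polynomial time $m^{1-\varepsilon}$-approximation for any $\varepsilon>0$, so the trivial ratio $m$ has the optimal exponent.

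On the positive side, we give an $m^{9/10}$-approximation which runs in quasi-polynomial time in general, and in polynomial time whenever the VC-dimension is bounded. We deduce a dichotomy for hereditary classes of graphs: under ETH, either the problem is approximable within $n^{9/10}$ on the $n$-vertex graphs of the class, or it is not approximable within $n^{1-\varepsilon}$ for any $\varepsilon>0$.
\end{abstract}

\noindent\textbf{Keywords.} Shatter function, VC-dimension, Test cover, Approximation, Hereditary class of graphs

\section{Introduction}

Let $H=(V,\cE)$ be a hypergraph with $m$ distinct hyperedges. The \emph{trace} of a hyperedge $e$ on a set $S\subseteq V$ is $e\cap S$, and $\tr(S)$ denotes the number of distinct traces on $S$. The \emph{shatter function} of $H$ is
\[
\pi_H(k)=\max\{\tr(S): S\subseteq V,\ |S|\le k\}.
\]
The problem of finding a set that attains this maximum, given $H$ and $k$, is called \pvc~\cite{BFS}. If vertices are binary tests and hyperedges are objects, it asks for $k$ tests that split the objects into as many classes as possible. An \emph{$r$-approximation} is an algorithm which returns a set $S$ with $|S|\le k$ and $\tr(S)\ge\pi_H(k)/r$. Any feasible answer achieves the ratio $m$.

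The two extreme values of the shatter function are classical. A set $S$ is \emph{shattered} if $\tr(S)=2^{|S|}$, and the \emph{VC-dimension} of $H$ is the largest size of such a set. A set with $\tr(S)=m$ is a \emph{test cover}.

All these notions apply to a graph through the hypergraph of its closed neighbourhoods. A class of graphs is \emph{hereditary} if it is closed under vertex deletion. It has \emph{finite VC-dimension} if the VC-dimension of its members is bounded, and \emph{infinite VC-dimension} otherwise. Throughout, $N$ is the size of the instance under consideration, $n$ is the order of a graph, and logarithms are in base $2$.

\subsection{Previous work}

Bazgan, Foucaud and Sikora~\cite{BFS} introduced \pvc. They observed that one can always find $\min(k+1,m)$ traces, which gives the ratio $\min(2^k,m)/(k+1)$ when $k<m$. Together with Sauer's lemma, this gives the ratio $m^{1-1/d}$ in VC-dimension $d$. They also obtained constant ratios for bounded degree and an approximation scheme for planar graphs, and ruled out an approximation scheme in general unless $\mathrm P=\mathrm{NP}$. They left open the approximability of the problem, and asked in particular whether it has a constant factor approximation.

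The closest hardness results concern the VC-dimension itself, whose computation is LOGNP-complete~\cite{PY}. Manurangsi and Rubinstein~\cite{MR} ruled out polynomial time approximation within a factor below $2$ under randomized ETH. Manurangsi~\cite{Man} ruled out every factor $o(\log N)$ under the stronger hypothesis Gap-ETH. By Sauer's lemma, a gap of the latter kind makes the shatter function hard to approximate within some small power of $m$, again under Gap-ETH. To our knowledge, neither a hardness exponent close to $1$ nor NP-hardness for all constant factors was known.

\subsection{Our results}

We determine the polynomial time approximability of \pvc, up to a factor $m^{\varepsilon}$, under ETH. This hypothesis states that, for some $a>0$, \textsc{3-Sat} on $p$ variables cannot be solved in time $O(2^{ap})$~\cite{IP}.

\paragraph{Approximation algorithm.} In Section~\ref{sec:algo} we give an $m^{9/10}$-approximation. It runs in polynomial time for every fixed VC-dimension $d$, so the exponent need not tend to $1$ with $d$. On arbitrary hypergraphs it runs in quasi-polynomial time.

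\paragraph{Approximation hardness.} In Section~\ref{sec:eth} we prove that, under ETH, there is no polynomial time $m^{1-\varepsilon}$-approximation. This holds even if some set of $k$ vertices is shattered and the algorithm may use $2^{\sqrt k}$ vertices. By Section~\ref{sec:algo}, the ratio $m^{9/10}$ is not NP-hard to achieve unless NP has quasi-polynomial time algorithms. In Section~\ref{sec:np} we show that a smaller power of $m$ is NP-hard to achieve. The constant factor question of~\cite{BFS} thus has a negative answer unless $\mathrm P=\mathrm{NP}$.

\paragraph{Dichotomy.} In Section~\ref{sec:dic} we combine these results for graphs. Under ETH, the best approximation exponent of a hereditary class is either at most $9/10$ or equal to $1$, according to whether its VC-dimension is finite or infinite.

\medskip
Table~\ref{tab:results} lists our bounds. We do not claim that the constants $9/10$ and $c$ are optimal.

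\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Instances & Algorithm & Hardness\\ \hline\hline
All hypergraphs & $m^{9/10}$, quasi-polynomial & $m^{1-\varepsilon}$ (ETH), $m^c$ (NP-hard)\\ \hline
Bounded VC-dimension & $m^{9/10}$, polynomial & \\ \hline
Hereditary class, finite VC-dim. & $n^{9/10}$, polynomial & \\ \hline
Hereditary class, infinite VC-dim. & $n^{9/10}$, quasi-polynomial & $n^{1-\varepsilon}$ (ETH), $n^{c}$ (NP-hard)\\ \hline
\end{tabular}
\caption{Approximability of \pvc.}
\label{tab:results}
\end{table}

\section{Approximation algorithm for bounded VC-dimension}\label{sec:algo}

The VC-dimension is used only through the following bound.

\begin{lemma}[Sauer~\cite{Sauer}, Shelah~\cite{Shelah}]\label{lem:sauer}
If $H$ has VC-dimension at most $d$, then $\pi_H(k)\le\sum_{i=0}^d\binom ki\le(k+1)^d$.
\end{lemma}

\begin{theorem}\label{thm:algo}
\pvc\ has an $m^{9/10}$-approximation running in time $N^{(\log N)^{O(1)}}$. For every fixed $d$, it has a polynomial time $m^{9/10}$-approximation on hypergraphs of VC-dimension at most $d$.
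\end{theorem}

We may assume that $m\ge2$ and $1\le k\le|V|$. Put $\lambda=\max(64,\lceil\log m\rceil)$. Both statements follow from an algorithm which gets faster as $k$ grows.

\begin{lemma}\label{lem:algo}
If $k\ge\lambda^{48}$, then an $m^{9/10}$-approximate solution can be computed in time $N^{O(1+\log m/\log k)}$.
\end{lemma}

For $\cR\subseteq\cE$ and $T\subseteq V$, the \emph{$T$-classes} of $\cR$ are its maximal subsets with a common trace on $T$. A vertex $v$ splits a set $K$ of hyperedges into those which contain $v$ and those which do not. The smaller part, possibly empty, is the \emph{minority of $K$ at $v$}. In case of a tie we take the hyperedges containing $v$.

\begin{observation}\label{obs:halving}
Suppose that vertices are added one by one to a set $T$. Suppose also that, whenever a vertex $v$ is added, the minorities at $v$ of the current $T$-classes of $\cR$ have total size more than $x>0$. Then at most $\lambda|\cR|/x$ vertices are added.
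\end{observation}

\begin{proof}
Sum, over $e\in\cR$, the logarithm of the size of the class of $e$. This sum lies between $0$ and $\lambda|\cR|$. At each step no term increases, and more than $x$ terms decrease by at least $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:algo}]
Set
\[
\eta=k^{-2/3},\qquad \delta=\frac{k^{-5/4}}{16},\qquad t=\lceil16\lambda^2k^{11/12}\rceil .
\]
A vertex is \emph{balanced} on a set $K$ of hyperedges if the minority of $K$ at this vertex has more than $\eta|K|$ members.

\paragraph{The procedure.} We define a recursive procedure whose arguments are a non-empty set $\cR\subseteq\cE$ and a set $S\subseteq V$. It is first called on $(\cE,\emptyset)$.

\begin{enumerate}
\item Start with $T=S$. While there is a vertex $v$ such that the $T$-classes of $\cR$ on which $v$ is balanced have total size more than $\delta k|\cR|/\lambda$, add $v$ to $T$. Record the final set $T$. In the next steps, a \emph{class} is a $T$-class of $\cR$.

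\item For each class $K$, start with $T_K=\emptyset$. While there is a vertex $v$ such that the minorities at $v$ of the $T_K$-classes of $K$ have total size more than $\lambda|K|/k$, add $v$ to $T_K$. Record the final set $T_K$. The $T_K$-classes of $K$ are the \emph{cells} of $K$.

\item For each vertex $v$, let $A_v$ be the union of the minorities at $v$ of the classes on which $v$ is not balanced. Let $B_v$ be the union of the minorities at $v$ of all the cells of the classes on which $v$ is balanced.

\item Initially no hyperedge is covered. While some $A_v$ contains more than $\delta|\cR|$ uncovered hyperedges, select $v$ and declare these hyperedges covered by $v$. Partition the selected vertices into as few groups $X_1,\dots,X_q$ of size at most $t$ as possible. Let $\cR_i$ be the set of hyperedges covered by the vertices of $X_i$. These sets are non-empty and pairwise disjoint.

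\item Make a \emph{refining call} on $(\cR_i,T\cup X_i)$ for each $i\le q$.

\item For each vertex $v$, let $\cR'_v$ consist of $B_v$ and the uncovered part of $A_v$. If it is non-empty, make a \emph{restricting call} on $(\cR'_v,S)$.
\end{enumerate}

We also record one singleton with two traces, which exists since $m\ge2$. The algorithm returns a recorded set with the largest number of traces in $H$. Let $a\ge2$ be this number.

\paragraph{Effect of one call.} By Observation~\ref{obs:halving}, Step~1 adds at most $\lambda^2/(\eta\delta k)\le t$ vertices, and each set $T_K$ has at most $k$ vertices. Step~4 selects at most $1/\delta$ vertices. As $\lambda\ge64$ and $k\ge\lambda^{48}$, we get
\begin{equation}\label{eq:groups}
q\le\frac1{\delta t}+1\le\frac{k^{1/3}}{\lambda^2}+1\le\frac{k^{1/3}}{4^5}.
\end{equation}

Let $\sigma(\cR,S)$ be the largest size of an $S$-class of $\cR$. Every $e\in\cR_i$ lies in $A_v$ for some $v\in X_i$. The $(T\cup X_i)$-class of $e$ is therefore contained in the minority at $v$ of a class on which $v$ is not balanced. Since $S\subseteq T$, this gives
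\begin{equation}\label{eq:refine}
\sigma(\cR_i,T\cup X_i)\le\eta\,\sigma(\cR,S).
\end{equation}
The stopping rules of Steps~1 and~2 give $|B_v|\le(\lambda/k)(\delta k|\cR|/\lambda)=\delta|\cR|$. With the stopping rule of Step~4, we obtain
\begin{equation}\label{eq:restrict}
|\cR'_v|\le2\delta|\cR|=\frac{|\cR|}{8k^{5/4}}\qquad\text{and}\qquad\sigma(\cR'_v,S)\le\sigma(\cR,S).
\end{equation}

\paragraph{Feasibility and running time.} By~\eqref{eq:refine}, a branch of the recursion has at most $\frac32\log m/\log k\le\lambda$ refining calls. Each of them adds at most $2t$ vertices to the second argument, and restricting calls add none. Hence every recorded set $T$ has size at most
\[
(2\lambda+1)t\le51\lambda^3k^{11/12}\le\lambda^4k^{11/12}\le k.
\]
By~\eqref{eq:restrict}, a branch has at most $\log m/\log k$ restricting calls. Each call takes polynomial time and has at most $2|V|$ children, so the running time is as stated.

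\paragraph{Quality of the solution.} Fix an optimal set $C$. Choose one hyperedge for each trace on $C$, and call these $\pi_H(k)$ hyperedges \emph{good}. If $\cR$ contains $g$ good hyperedges, the \emph{potential} of the call $(\cR,S)$ is
\[
\Psi=\frac{g^5}{|\cR|^4\,\sigma(\cR,S)^{1/2}}.
\]
Note that $\Psi\le g$, and that the first call has potential $\pi_H(k)^5/m^{9/2}$.

\begin{claim}\label{cl:potential}
A call with $g>2a^2$ has a child of potential at least $\Psi$.
\end{claim}

To prove the claim, note that there are at most $a$ classes, each with at most $a$ cells. Consider two hyperedges of the same cell which are both outside $\bigcup_{v\in C}(A_v\cup B_v)$. For each $v\in C$, either both avoid the minority of their class at $v$, or both avoid the minority of their cell at $v$. So they have the same trace on $C$, and at most one of them is good. Thus at least $g-a^2\ge g/2$ good hyperedges lie in $\bigcup_{v\in C}(A_v\cup B_v)$. It follows that $\bigcup_{v\in C}\cR'_v$ or $\bigcup_i\cR_i$ contains at least $g/4$ good hyperedges.

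In the first case, some $\cR'_v$ contains at least $g/(4k)$ of them. By~\eqref{eq:restrict}, the corresponding call has potential at least $(4k)^{-5}\,8^4k^5\,\Psi=4\Psi$.

In the second case, let $g_i$ be the number of good hyperedges in $\cR_i$, and suppose that every refining child has potential less than $\Psi$. By~\eqref{eq:refine}, we have $g_i<g\,\eta^{1/10}(|\cR_i|/|\cR|)^{4/5}$ for every $i$. The sets $\cR_i$ are disjoint, so H\"older's inequality and~\eqref{eq:groups} give
\[
\sum_i g_i<g\,\eta^{1/10}q^{1/5}\le g/4.
\]
This contradiction proves the claim.

Start from the first call and apply Claim~\ref{cl:potential} as long as possible. We reach a call with $g\le2a^2$ whose potential is at least the initial one. Therefore
\[
\frac{\pi_H(k)^5}{m^{9/2}}\le2a^2\le a^5,
\]
that is, $a\ge\pi_H(k)/m^{9/10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
For the first statement, use Lemma~\ref{lem:algo} if $k\ge\lambda^{48}$, and try all sets of at most $k$ vertices otherwise.

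Suppose now that the VC-dimension is at most $d$. If $(k+1)^d\le\sqrt m$, then any solution is good enough by Lemma~\ref{lem:sauer}. Otherwise $m<(k+1)^{2d}$. If $k\ge\lambda^{48}$, the algorithm of Lemma~\ref{lem:algo} runs in time $N^{O(d)}$. If not, then $m<\lambda^{96d}$, which bounds $m$ by a function of $d$. After merging vertices that belong to the same hyperedges, at most $2^m$ vertices remain, and we solve the instance exactly.
\end{proof}

\section{Inapproximability within $m^{1-\varepsilon}$}\label{sec:eth}

The aim of this section is the following gap theorem.

\begin{theorem}\label{thm:eth}
Assume ETH and let $0<\varepsilon<1/3$. Given an integer $k\ge16$ and a hypergraph with at most $2^{\varepsilon k}$ vertices and at most $2^{(1+\varepsilon)k}$ hyperedges, no polynomial time algorithm can distinguish between the following cases:
\begin{enumerate}
\item some set of $k$ vertices is shattered;
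\item every set of at most $2^{\sqrt k}$ vertices has at most $2^{3\varepsilon k}$ traces.
\end{enumerate}
\end{theorem}

We have $k\le2^{\sqrt k}$, so the values of $\pi_H(k)$ in the two cases differ by a factor of at least $2^{(1-3\varepsilon)k}$. This exceeds $m^{1-4\varepsilon}$ for $\varepsilon<1/4$.

\begin{corollary}\label{cor:eth}
Under ETH, \pvc\ has no polynomial time $m^{1-\varepsilon}$-approximation for any $\varepsilon>0$.
\end{corollary}

As in~\cite{MR}, the vertices of our hypergraph carry partial assignments and the hyperedges test their consistency. Here a hyperedge is indexed by a string $\rho$ of $k$ bits, which is both the trace it tries to realize and the seed of its test. The test compares short hashes of labels, an idea also used in~\cite{KLM}. A disperser then ensures that very few seeds miss an inconsistency, as in Zuckerman's proof for \textsc{Max Clique}~\cite{Zuc}. Dispersers were applied to the VC-dimension of succinctly represented hypergraphs by Mossel and Umans~\cite{MU}.

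We need three tools. The first is the Parameterized Inapproximability Hypothesis, which is known to follow from ETH.

\begin{theorem}[Guruswami, Lin, Ren, Sun, Wu~\cite{GLRSW}]\label{thm:pih}
Assume ETH. There is $\gamma>0$ for which the following problem cannot be solved in time $f(K)N^{O(1)}$ for any computable $f$. Given a system of binary constraints on $K$ variables, over an alphabet which is part of the input, decide whether it is satisfiable or every assignment violates at least a fraction $\gamma$ of the constraints.
\end{theorem}

We may assume that there are at most $2K^2$ constraints. Indeed, if a fraction $p$ of the constraints concern the same pair of variables, replace them by $\lceil pK^2\rceil$ copies of their conjunction. This at worst halves $\gamma$.

An instance of \textsc{Label Cover} consists of a bipartite multigraph $(U\cup W,F)$, a non-empty label set $\Sigma_u$ for each $u\in U$, a common label set $\Sigma$ for the vertices of $W$, and a map $p_e:\Sigma_u\to\Sigma$ for each edge $e=uw$. We require that all vertices of $U$ have the same degree and that no vertex is isolated. Labels $x_u\in\Sigma_u$ and $y_w\in\Sigma$ \emph{satisfy} the edge $e=uw$ if $p_e(x_u)=y_w$. The \emph{value} of the instance is the largest fraction of edges satisfied by a labelling.

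\begin{lemma}\label{lem:lc}
Assume ETH and let $0<\delta<1$. No algorithm running in time $f(|F|)N^{O(1)}$, with $f$ computable, distinguishes \textsc{Label Cover} instances of value $1$ from those of value at most $\delta$.
\end{lemma}

\begin{proof}
Take a system as in Theorem~\ref{thm:pih}. We may assume that each constraint is satisfiable and that each variable occurs in a constraint. Let $U$ be the set of constraints, labelled by their satisfying pairs of values, and let $W$ be the set of variables. Join each constraint to its two variables, with the coordinate projections as maps. The value is $1$ in the satisfiable case and at most $1-\gamma/2$ in the other case.

By Rao's theorem~\cite{Rao}, the $r$-fold parallel repetition of a projection game of value at most $1-\gamma/2$ has value $2^{-\Omega(\gamma^2r)}$, independently of the label sets. So a constant $r$ brings the value below $\delta$. Repetition preserves value $1$ and our degree requirements. The new instance has size $N^{O(r)}$ and at most $(4K^2)^r$ edges.
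\end{proof}

The second tool is Zuckerman's disperser, in the case where the image of a large set is required to have density $2^{-k^{2/3}}$.

\begin{theorem}[Zuckerman~\cite{Zuc}]\label{thm:disp}
For every $\varepsilon>0$ there are $c_0,C_0>0$ and, for all large $k$, a map $\Gamma:\{0,1\}^k\times[D]\to\{0,1\}^{k'}$, computable in time polynomial in $k$, such that $D\le C_0k^{1/3}$, $k'\ge c_0k$, and
\[
|\Gamma(X\times[D])|\ge2^{k'-k^{2/3}}\quad\text{for every }X\subseteq\{0,1\}^k\text{ with }|X|\ge2^{\varepsilon k}.
\]
\end{theorem}

The third tool is the small-bias construction of Alon, Goldreich, H{\aa}stad and Peralta.

\begin{lemma}[\cite{AGHP}]\label{lem:hash}
For every finite set $I$ and every $k'\ge2$, there are polynomial time computable functions $h_s:I\to\{0,1\}$, indexed by $s\in\{0,1\}^{k'}$, with the following property. For uniformly random $s$, the bits $h_s(i)$ satisfy any given homogeneous linear system of rank $r$ over $\mathbb F_2$ with probability at most $2^{-r}+|I|\,2^{-\lfloor k'/2\rfloor}$.
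\end{lemma}

\begin{proof}
Let $\ell=\lfloor k'/2\rfloor$ and $I=\{0,\dots,|I|-1\}$. Read two elements $\xi,\zeta\in\mathbb F_{2^\ell}$ from $s$, and let $h_s(i)$ be the inner product of $\xi^i$ and $\zeta$, seen as vectors of $\mathbb F_2^\ell$. A non-zero linear form in these bits equals $\langle P(\xi),\zeta\rangle$ for a non-zero polynomial $P$ of degree less than $|I|$. The expectation of $(-1)^{\langle P(\xi),\zeta\rangle}$ is $\Pr(P(\xi)=0)\le|I|2^{-\ell}$. The probability in the statement is the average of these expectations over the $2^r$ forms spanned by the system, where the zero form contributes $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Let $c_0$ and $C_0$ be given by Theorem~\ref{thm:disp}. Set $L=\lceil6C_0/\varepsilon\rceil+1$ and $\delta=\varepsilon^2/L$. These constants depend only on $\varepsilon$. Consider a \textsc{Label Cover} instance of size $N$ whose value is either $1$ or at most $\delta$.

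\paragraph{Choice of the parameters.} For an integer $k$, put $\tau=k^{2/3}$ and $b=\lfloor\varepsilon\tau/(C_0|F|)\rfloor$. We choose a multiple $k\ge16$ of $|U|$, large enough for Theorem~\ref{thm:disp}, such that
\begin{gather}
b\ge1,\qquad \tau\le\varepsilon k,\qquad \bigl(2^{\sqrt k}|F|+1\bigr)^{L|F|}\le2^\tau,\label{eq:k1}\\
kN\le2^{\varepsilon k},\qquad bN^2\,2^{-\lfloor c_0k/2\rfloor}\le2^{-3\tau}.\label{eq:k2}
\end{gather}
Conditions~\eqref{eq:k1} hold once $k$ exceeds a computable function of $|F|$. Conditions~\eqref{eq:k2} hold once $k$ exceeds a constant multiple of $\log N$. So we can take $k\le f_0(|F|)+O(\log N)$ with $f_0$ computable, where the implied constant depends only on $\varepsilon$.

Let $\Gamma$, $D$ and $k'$ be as in Theorem~\ref{thm:disp}. Let $(h_s)$ be the functions of Lemma~\ref{lem:hash} for $I=F\times[b]\times\Sigma$.

\paragraph{Construction of the hypergraph.} Fix a map $i\mapsto u(i)$ from $[k]$ to $U$ which takes each value $k/|U|$ times. The vertices of $H$ are the pairs $(i,x)$ with $i\in[k]$ and $x\in\Sigma_{u(i)}$. There are at most $kN\le2^{\varepsilon k}$ of them.

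An \emph{answer} is a function $\alpha:[D]\times F\times[b]\to\{0,1\}$. Since $D|F|b\le\varepsilon k$, there are at most $2^{\varepsilon k}$ answers. Let $\rho\in\{0,1\}^k$. A pair $(w,y)\in W\times\Sigma$ \emph{fits} $(\rho,\alpha)$ if
\[
h_{\Gamma(\rho,j)}(e,t,y)=\alpha(j,e,t)\quad\text{for all }j\in[D],\ t\in[b]\text{ and all edges }e\text{ incident with }w.
\]
For each $\rho$ and $\alpha$ we create the hyperedge
\[
E_{\rho,\alpha}=\bigl\{(i,x):\ \rho_i=1,\text{ and }(w,p_e(x))\text{ fits }(\rho,\alpha)\text{ for every edge }e=u(i)w\bigr\},
\]
keeping one copy of each repeated hyperedge. There are at most $2^{(1+\varepsilon)k}$ hyperedges.

\paragraph{Instances of value $1$.} Let $(x_u)$ and $(y_w)$ satisfy all edges, and let $S=\{(i,x_{u(i)}):i\in[k]\}$. Given $\rho$, define $\alpha(j,e,t)=h_{\Gamma(\rho,j)}(e,t,y_w)$, where $w$ is the end of $e$ in $W$. Then every pair $(w,y_w)$ fits $(\rho,\alpha)$. Hence $E_{\rho,\alpha}$ contains $(i,x_{u(i)})$ exactly when $\rho_i=1$, and $S$ is shattered.

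\paragraph{Instances of value at most $\delta$.} Fix a set $S$ of at most $2^{\sqrt k}$ vertices, and let
\[
Z=\{(w,p_e(x)):\ (i,x)\in S,\ e=u(i)w\in F\}.
\]
Thus $|Z|\le2^{\sqrt k}|F|$. For $Y\subseteq Z$ and $w\in W$, write $Y_w=\{y:(w,y)\in Y\}$. We call $Y$ \emph{heavy} if $\sum_w\deg(w)|Y_w|\ge L|F|$, and \emph{light} otherwise. We call $Y$ \emph{small} if $|Y|\le L|F|$. All degrees are positive, so light sets are small, and every heavy set has a small heavy subset. By~\eqref{eq:k1} there are at most $2^\tau$ small sets.

Let $Y(\rho,\alpha)$ be the set of pairs of $Z$ which fit $(\rho,\alpha)$. We treat separately the hyperedges for which it is heavy and those for which it is light.

\begin{claim}\label{cl:heavy}
There are fewer than $2^{\varepsilon k}$ strings $\rho$ such that $Y(\rho,\alpha)$ is heavy for some $\alpha$.
\end{claim}

Say that $s\in\{0,1\}^{k'}$ \emph{confuses} $Y$ if $h_s(e,t,y)=h_s(e,t,y')$ for all $w\in W$, all $y,y'\in Y_w$, all edges $e$ incident with $w$ and all $t\in[b]$. This is a homogeneous linear system in the bits of $h_s$. Distinct pairs $(e,t)$ involve disjoint sets of bits. So, if $Y$ is heavy, the rank of the system is
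\[
b\sum_{w:\,Y_w\ne\emptyset}\deg(w)\bigl(|Y_w|-1\bigr)\ \ge\ b(L-1)|F|\ \ge\ \frac{\varepsilon\tau}{2C_0}(L-1)\ \ge\ 3\tau .
\]
By Lemma~\ref{lem:hash} and~\eqref{eq:k2}, a random $s$ confuses $Y$ with probability at most $2^{1-3\tau}$. Let $B$ be the set of strings $s$ which confuse some small heavy set. The density of $B$ is at most $2^{1-2\tau}<2^{-\tau}$.

By the definition of fitting, each string $\Gamma(\rho,j)$ confuses $Y(\rho,\alpha)$ and all its subsets. If $Y(\rho,\alpha)$ is heavy, it follows that $\Gamma(\rho,j)\in B$ for every $j\in[D]$. By Theorem~\ref{thm:disp}, fewer than $2^{\varepsilon k}$ strings $\rho$ have this property. This proves the claim.

\begin{claim}\label{cl:light}
For each light set $Y$, the hyperedges $E_{\rho,\alpha}$ with $Y(\rho,\alpha)=Y$ have at most $2^{\varepsilon k}$ traces on $S$.
\end{claim}

Let $U'$ be the set of vertices $u\in U$ which have a label $x_u$ such that $p_e(x_u)\in Y_w$ for every edge $e=uw$. Fix such labels. Let $d_w$ be the number of edges between $U'$ and $w$. When $d_w>0$, some label of $Y_w$ satisfies at least $d_w/|Y_w|$ of these edges. The value of the instance is at most $\delta$, so $\sum d_w/|Y_w|\le\delta|F|$. Here and below the sums are over the vertices $w$ with $d_w>0$. By the Cauchy--Schwarz inequality, and since $Y$ is light,
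\[
\Bigl(\sum d_w\Bigr)^2\le\Bigl(\sum\frac{d_w}{|Y_w|}\Bigr)\Bigl(\sum d_w|Y_w|\Bigr)\le\delta L|F|^2=\varepsilon^2|F|^2.
\]
All vertices of $U$ have the same degree, so $|U'|\le\varepsilon|U|$.

Now let $Y(\rho,\alpha)=Y$. A vertex $(i,x)\in S$ belongs to $E_{\rho,\alpha}$ if and only if $\rho_i=1$ and $p_e(x)\in Y_w$ for every edge $e=u(i)w$. The second condition does not depend on $\rho$ or $\alpha$, and it implies $u(i)\in U'$. The trace is therefore determined by the bits $\rho_i$ with $u(i)\in U'$. There are at most $\varepsilon k$ such bits, which proves the claim.

\paragraph{Conclusion.} By Claim~\ref{cl:heavy}, at most $2^{2\varepsilon k}$ pairs $(\rho,\alpha)$ give a heavy set. There are at most $2^\tau$ light sets, so Claim~\ref{cl:light} yields
\[
\tr(S)\le2^{2\varepsilon k}+2^{\tau+\varepsilon k}\le2^{3\varepsilon k}.
\]
The hypergraph is built in time $2^{O(k)}=2^{O(f_0(|F|))}N^{O(1)}$. A polynomial time algorithm distinguishing the two cases of the theorem would thus contradict Lemma~\ref{lem:lc}.
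\end{proof}

\section{NP-hardness within a polynomial factor}\label{sec:np}

In the previous section $k$ is logarithmic in $m$, so those instances can be solved in quasi-polynomial time. To prove NP-hardness we use a different reduction, in which $k$ is a power of $m$.

\begin{theorem}\label{thm:np}
There is a constant $0<c\le1/2$ such that, given $k$ and a hypergraph $H$ with $k\le|V|\le\sqrt m$, it is NP-hard to distinguish between $\pi_H(k)=m$ and $\pi_H(k)<m^{1-c}$. In particular, \pvc\ has no polynomial time $m^c$-approximation unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

We amplify a constant gap with walks on an expander, in the manner of~\cite{AFWZ}. We use two known facts.
\begin{itemize}
\item There is $0<\gamma<1$ such that, given a cubic graph and an integer $\kappa$, it is NP-hard to decide whether the smallest vertex cover has size at most $\kappa$ or more than $(1+4\gamma)\kappa$~\cite{CC}.
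\item There is a constant $\Delta$ such that, on any given number of vertices, one can build in polynomial time a $\Delta$-regular multigraph whose transition matrix has all eigenvalues but one in $[-1/2,1/2]$ (see~\cite{AB}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Let $G=(X,F)$ and $\kappa$ be an instance of the vertex cover problem above. We may assume that $G$ is large and that $|F|/3\le\kappa\le|X|$.

\paragraph{Construction of the hypergraph.} Build an expander with vertex set $F$, and let $P$ be its transition matrix. Let $t=\lceil2\log|F|\rceil$. The expander has $M=|F|\Delta^{t-1}$ walks $\omega=(e_1,\dots,e_t)$, counted with multiplicity. Take a set $Z$ of $\lceil\log M\rceil=O(t)$ new vertices, and assign distinct subsets $Z_\omega\subseteq Z$ to the walks. The vertex set of $H$ is $Z\cup([t]\times X)$. For every walk $\omega$ and every $\rho\in\{0,1\}^t$, we create the hyperedge
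\[
Z_\omega\cup\{(i,x):\ \rho_i=1,\ x\in e_i\}.
\]
These hyperedges are distinct, so $m=M2^t$ and $|F|^3\le m\le(4\Delta)^t$. Set $k=t\kappa+|Z|$. As $G$ is large, we have $k\le|V|\le|F|^{3/2}\le\sqrt m$ and $k\le(1+\gamma/2)t\kappa$.

\paragraph{Graphs with a small vertex cover.} Let $C$ be a vertex cover of size at most $\kappa$, and let $S=Z\cup([t]\times C)$. The trace of a hyperedge on $Z$ determines $\omega$. Then $\rho_i$ can be read at the vertex $(i,x)$, for any $x\in C\cap e_i$. Hence $\tr(S)=m$.

\paragraph{Graphs with no small vertex cover.} In this case every set of at most $(1+\gamma)\kappa$ vertices of $G$ misses at least $3\gamma\kappa\ge\gamma|F|$ edges, since adding one end of each missed edge gives a vertex cover. Let $|S|\le k$ and $S_i=\{x:(i,x)\in S\}$. Call an index $i$ \emph{poor} if $|S_i|\le(1+\gamma)\kappa$. At least $\gamma t/4$ indices are poor, as otherwise $|S|>(1-\gamma/4)(1+\gamma)t\kappa\ge k$.

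For a fixed walk, the trace on $S$ does not depend on the bits $\rho_i$ for which $e_i\cap S_i=\emptyset$. Let $D_i$ be the diagonal matrix indexed by $F$ whose entry at $e$ is $1/2$ if $e\cap S_i=\emptyset$, and $1$ otherwise. Let $\mathbf u$ be the constant unit vector. Summing over the walks gives
\[
\tr(S)\le m\,\langle\mathbf u,D_tP\cdots D_1P\mathbf u\rangle\le m\prod_{i=1}^t\|D_iP\|,
\]
where $\|\cdot\|$ is the Euclidean operator norm. Every factor is at most $1$. Let $J$ be the orthogonal projection onto $\mathbf u$. We have $\|2P-J\|\le1$, so for a poor index
\[
\|D_iP\|\le\tfrac12\|D_iJ\|+\tfrac12\le\tfrac12\sqrt{1-3\gamma/4}+\tfrac12\le1-3\gamma/16.
\]
Thus $\tr(S)\le m(1-3\gamma/16)^{\gamma t/4}$. Since $m\le(4\Delta)^t$, this is less than $m^{1-c}$ for some $0<c\le1/2$ depending only on $\gamma$ and $\Delta$.
\end{proof}

\section{Dichotomy for hereditary classes}\label{sec:dic}

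\begin{theorem}\label{thm:dic}
Let $\mathcal C$ be a hereditary class of graphs.
\begin{enumerate}
\item If $\mathcal C$ has finite VC-dimension, then \pvc\ has a polynomial time $n^{9/10}$-approximation on $\mathcal C$.
\item Otherwise, under ETH, it has no polynomial time $n^{1-\varepsilon}$-approximation on $\mathcal C$ for any $\varepsilon>0$. It is also NP-hard to approximate on $\mathcal C$ within $n^{c'}$, for an absolute constant $c'>0$.
\end{enumerate}
\end{theorem}

To place our hard instances in $\mathcal C$, we need the following structural result.

\begin{theorem}[Bousquet, Lagoutte, Li, Parreau, Thomass\'e~\cite{BLLPT}]\label{thm:three}
A hereditary class of infinite VC-dimension includes at least one of the following three classes: the bipartite graphs, the split graphs and the co-bipartite graphs.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dic}]
A graph has at most $n$ distinct closed neighbourhoods, so the first statement follows from Theorem~\ref{thm:algo}.

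Suppose that $\mathcal C$ has infinite VC-dimension. Given $H=(V,\cE)$, take its incidence graph and turn zero, one or both sides into cliques. By Theorem~\ref{thm:three}, one of these choices, depending only on $\mathcal C$, always gives a graph $G\in\mathcal C$. It has $n=|V|+m$ vertices, and we claim that
\[
\pi_H(k)\le\pi_G(k)\le\pi_H(k)+|V|+k.
\]
The first inequality holds since $N[e]\cap V=e$ for every $e\in\cE$. For the second, let $S$ be a set of at most $k$ vertices of $G$. The vertices of $\cE\setminus S$ all have the same closed neighbourhood in $S\cap\cE$, so they give at most $\pi_H(k)$ traces on $S$. There are at most $|V|+k$ other vertices.

For the instances of Theorem~\ref{thm:eth} with parameter $\varepsilon'$, we have $n\le2^{(1+\varepsilon')k+1}$. For large $k$, the value $\pi_G(k)$ is $2^k$ in the first case and at most $2^{3\varepsilon'k+2}$ in the second. Taking $\varepsilon'=\varepsilon/5$, the ratio of these values exceeds $n^{1-\varepsilon}$ for large $k$.

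For the instances of Theorem~\ref{thm:np} we have $n\le2m$, and $\pi_G(k)$ is either at least $m$ or at most $3m^{1-c}$. The ratio exceeds $n^{c/2}$ for large $m$, which completes the proof.
\end{proof}

\end{document}
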